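\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}\newcommand{\bR}{\mathbf R}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Global Large Solutions and Time-Uniform MHD Limit\\ for the Planar Navier--Stokes--Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar flows of a viscous, heat-conducting ideal gas coupled to the Maxwell equations through Ohm's law, with all transport coefficients constant. For every dielectric constant $\eps>0$ and arbitrarily large $H^1$ data without vacuum, we prove that the strong solution exists globally and decays exponentially, with bounds independent of time and of $\eps$. As $\eps\to0$ it converges to the solution of the planar MHD system at the rate $\sqrt\eps$, uniformly for $t\in[0,\infty)$. This rate is optimal when the initial electric field is not prepared.

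\medskip
{\bf Keywords}. Navier--Stokes--Maxwell system, MHD approximation, large data, global existence, exponential decay.

\medskip
{\bf MSC}. 35Q35; 35Q61; 35B25; 35B40; 76N10; 76W05.
\end{abstract}

\section{Introduction}

When the displacement current is retained, the planar motion of an electrically conducting gas obeys the Navier--Stokes--Maxwell system
\begin{equation}\label{nsm}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(\bu_t+u\bu_x)+p_x\mathbf e_1=\Lambda\bu_{xx}+\bj\times\bB,\\
&\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\Lambda\bu_x\cdot\bu_x+\nu|\bj|^2,\\
&\eps\bE_t-\curl\bB=-\bj,\qquad \bB_t+\curl\bE=0,\\
&\nu\bj=\bE+\bu\times\bB.
\end{aligned}\right.
\end{equation}
The unknowns depend on $x=x_1$ and $t$, so that $\curl=\mathbf e_1\times\partial_x$. They are the density $\rho$, the temperature $\theta$, the velocity $\bu=(u,\bw)$, the electric field $\bE=(E_1,\bE_\perp)$, the magnetic field $\bB=(B_1,\bb)$ and the current $\bj$. The component $B_1$ is a given constant, the pressure is $p=R\rho\theta$, and $\Lambda=\operatorname{diag}(\lambda,\mu,\mu)$. The gas constant $R$, the viscosities $\lambda,\mu$, the heat conductivity $\kappa$, the resistivity $\nu$ and the dielectric constant $\eps$ are positive constants. The specific heat is normalized to $1$.

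System \eqref{nsm} comes from the equations of an electromagnetic fluid \cite{Imai,KaSh} by neglecting the electric charge. Nothing is neglected if $\bu,\bB$ lie in the $(x_1,x_2)$-plane and $\bE$ is normal to it.

We pose \eqref{nsm} on $\Omega=(0,1)$ with
\begin{equation}\label{ib}
(\rho,\bu,\theta,\bb,\bE)|_{t=0}=(\rho_0,\bu_0,\theta_0,\bb_0,\bE_0),\qquad
(\bu,\bb,\theta_x)|_{x=0,1}=0 .
\end{equation}
Formally setting $\eps=0$ gives $\bj=\curl\bB$ and the planar magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(\bu_t+u\bu_x)+p_x\mathbf e_1=\Lambda\bu_{xx}+\curl\bB\times\bB,\\
&\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\Lambda\bu_x\cdot\bu_x+\nu|\bb_x|^2,\\
&\bb_t+(u\bb-B_1\bw)_x=\nu\bb_{xx}.
\end{aligned}\right.
\end{equation}
Our purpose is to solve \eqref{nsm}--\eqref{ib} for large data and to justify this approximation on the whole time axis.

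Without electromagnetic fields, global large solutions for constant coefficients were found by Kazhikhov and Shelukhin \cite{KS}. For their large-time behavior in unbounded domains, see \cite{Jiang,LL}. System \eqref{mhd} was solved by Chen and Wang \cite{CW} for a conductivity growing with the temperature, and by Kazhikhov \cite{K} for constant coefficients. Later developments include \cite{HSS,LSX,LiLiu}. These works rely on the positivity of the magnetic pressure and on the parabolicity of the induction equation.

The limit $\eps\to0$ was first justified by Kawashima and Shizuta \cite{KaSh}, in two dimensions, locally in time or for small data. Jiang and Li \cite{JL} treated smooth three-dimensional flows on the lifespan of the limit solution. For incompressible weak solutions, see \cite{AIM}. The closest results to ours are those of Fan and Hu \cite{FH} and, for a radiating gas, Fan and Ou \cite{FO}. They obtained global solutions of one-dimensional models, with bounds independent of $\eps$ on finite time intervals. To our knowledge, it has remained open whether large solutions of the full planar system \eqref{nsm} with constant coefficients are global, whether they obey bounds uniform in both $\eps$ and $t$, and whether the MHD approximation is valid uniformly in time. We answer these three questions affirmatively.

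We write $Q_T=\Omega\times(0,T)$, $\int=\int_\Omega dx$ and $D_t=\partial_t+u\partial_x$. The norms of $L^2(\Omega)$ and $L^\infty(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. A \emph{strong solution} on $[0,T]$ has $\rho,\theta>0$ on $\overline Q_T$ and
\begin{gather*}
(\rho,\bb,\bE)\in C([0,T];H^1)\cap C^1([0,T];L^2),\\
(\bu,\theta)\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
\end{gather*}
For \eqref{mhd}, $\bb$ belongs to the second class instead.

The data are assumed to satisfy
\begin{equation}\label{data}
(\rho_0,\theta_0,\bE_0)\in H^1(\Omega),\quad (\bu_0,\bb_0)\in H^1_0(\Omega),\quad
\min_{\overline\Omega}\rho_0>0,\quad \min_{\overline\Omega}\theta_0>0,\quad \int\rho_0=1 .
\end{equation}
The last condition is a normalization. Put
\[
\theta_\infty=\int\Big[\rho_0\Big(\theta_0+\frac{|\bu_0|^2}2\Big)+\frac{|\bb_0|^2+\eps|\bE_0|^2}{2}\Big].
\]
Our first theorem concerns \eqref{nsm} itself.

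\begin{theorem}\label{thm1}
Assume \eqref{data} and fix any $\bar\eps>0$. There are constants $C,\gamma>0$, depending only on the data, on $\bar\eps$ and on $R,\lambda,\mu,\kappa,\nu,B_1$, such that the following holds for every $\eps\in(0,\bar\eps]$.

{\rm(i)} Problem \eqref{nsm}--\eqref{ib} has a unique global strong solution, and
\[
C^{-1}\le\rho,\theta\le C\quad\text{on }\overline\Omega\times[0,\infty).
\]

{\rm(ii)} The solution satisfies
\begin{equation}\label{decay}
\begin{aligned}
&\|(\rho-1,\bu,\theta-\theta_\infty,\bb,\sqrt\eps\,\bE)(t)\|_{H^1}^2+\|\bE(t)\|^2\le Ce^{-\gamma t},\qquad t\ge0,\\
&\int_0^\infty e^{\gamma t}\big\|(\rho_t,\bu_t,\theta_t,\bb_t,\bu_{xx},\theta_{xx},\bj,\bj_x,\bE,\bE_x)\big\|^2dt\le C .
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The data are not assumed small, the conductivity need not grow with $\theta$, and the velocity may exceed the speed of light $\eps^{-1/2}$.
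\end{remark}

Let us outline the proof. The main task is to bound the density. Along particle paths the magnetic pressure of MHD is replaced by
\[
\Pi=\tfrac12\big(|\bb|^2+\eps|\bE_\perp|^2\big)-\eps u\,(\bE\times\bB)_1,
\]
which may be negative where $|u|>\eps^{-1/2}$. Moreover, for constant $\kappa$ the entropy controls only $(\ln\theta)_x$.

Our key observation is that, by Ohm's law, the Poynting flux is a gradient plus a time derivative, up to convective terms. If the total energy equation is integrated twice in $x$, it then produces the same quantity $\Pi$ as the momentum equation does (Lemma \ref{L2}). Comparing the two identities bounds $\bu$ in $L^1_tL^\infty_x$, and bounds $\kappa\theta+\nu\Pi$ from above on average along every particle path. No pointwise information on $\rho$ is needed for this (Lemma \ref{L3}).

The density bounds follow from a lower bound on $\Pi$ (Lemma \ref{L4}). For small $\eps$ that bound comes from a continuity argument, and for the remaining $\eps$ from the characteristics of the Maxwell equations (Lemma \ref{L9}).

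Our second theorem justifies the MHD approximation.

\begin{theorem}\label{thm2}
Assume \eqref{data}. Problem \eqref{mhd}, \eqref{ib}, with the condition on $\bE$ omitted, has a unique global strong solution $(\rho^0,\bu^0,\theta^0,\bb^0)$. Let $\bE^0=\nu\curl\bB^0-\bu^0\times\bB^0$. Then the solutions of Theorem \ref{thm1} satisfy
\begin{equation}\label{rate}
\begin{aligned}
&\sup_{t\ge0}\|(\rho-\rho^0,\bu-\bu^0,\theta-\theta^0,\bb-\bb^0)(t)\|\\
&\qquad+\|(\bu_x-\bu_x^0,\theta_x-\theta^0_x,\bb_x-\bb^0_x,\bE-\bE^0)\|_{L^2(Q_\infty)}\le C\sqrt\eps ,
\end{aligned}
\end{equation}
with $C$ independent of $\eps\in(0,\bar\eps]$. If $\bE_0\ne\nu\curl\bB_0-\bu_0\times\bB_0$, then $\|\bE-\bE^0\|_{L^2(Q_\infty)}\ge C^{-1}\sqrt\eps$ for all small $\eps$.
\end{theorem}

The solvability of \eqref{mhd} is Kazhikhov's theorem \cite{K}. We do not use it, and we recover it in the limit. Theorem \ref{thm1} is proved in Section 2 and Theorem \ref{thm2} in Section 3.

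\section{Proof of Theorem 1.1}

For fixed $\eps$, local existence and uniqueness follow from the usual iteration. Given $(\bu,\theta)$ in a ball of $C([0,\tau];H^1)\cap L^2(0,\tau;H^2)\cap H^1(0,\tau;L^2)$, one solves the linear continuity and Maxwell equations in $C([0,\tau];H^1)$. One then solves the two linear parabolic equations, whose sources are $O(\tau^{1/4})$ in $L^2(Q_\tau)$. For small $\tau$ this map preserves the ball and is a contraction in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1)$. The time $\tau$ depends only on $\eps$, the $H^1$ norms of the data, $\min\rho_0$ and $\min\theta_0$.

It therefore suffices to estimate a strong solution on an arbitrary interval $[0,T]$. The letters $c,C$ denote positive constants independent of $T$ and of $\eps\in(0,\bar\eps]$.

\subsection{A priori estimates independent of $\eps$ and $T$}

Set
\begin{gather*}
P=\tfrac12(|\bb|^2+\eps|\bE_\perp|^2),\qquad S=(\bE\times\bB)_1,\qquad \Pi=P-\eps uS,\\
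G=\kappa\theta+\tfrac12\Lambda\bu\cdot\bu,\qquad \Psi=\Lambda\bu_x\cdot\bu_x+\nu|\bj|^2,\qquad h=\theta+\tfrac12|\bu|^2,\\
\mathcal E=\rho h+\tfrac12(|\bb|^2+\eps|\bE|^2),\qquad
\vartheta(t)=\int\rho\theta,\qquad V(t)=\int\Big(\frac{\Psi}{\theta}+\frac{\kappa\theta_x^2}{\theta^2}\Big).
\end{gather*}
Note that $\sqrt\eps|S|\le P$. For $0\le s\le t\le T$ we write $\ell=(1+t-s)^{1/2}$.

Ohm's law gives $\bj\cdot\bE=\nu|\bj|^2+\bu\cdot(\bj\times\bB)$. Hence
\begin{equation}\label{en}
\rho D_th+(pu)_x=G_{xx}+\bj\cdot\bE,\qquad
\mathcal E_t+\big(u(\rho h+p)+S-G_x\big)_x=0,
\end{equation}
and the last flux vanishes at $x=0,1$. We shall often use $\int\rho D_tf=\frac d{dt}\int\rho f$.

\begin{lemma}\label{L1}
We have $\int\rho=1$, $\int\mathcal E=\theta_\infty$ and
\begin{gather}
0\le\int\rho\ln\rho\le C,\qquad \int_0^TV\,dt\le C,\qquad c\le\vartheta\le\theta_\infty,\qquad \int\rho p\ge c,\notag\\
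|\ln(\theta/\vartheta)|\le (V/\kappa)^{1/2}.\label{logth}
\end{gather}
\end{lemma}

\begin{proof}
Mass and energy are conserved. Dividing \eqref{nsm}$_3$ by $\theta$ gives
\begin{equation}\label{ent}
\frac d{dt}\int\rho(\ln\theta-R\ln\rho)=V .
\end{equation}
By Jensen's inequality, $\int\rho\ln\rho\ge0$ and $\int\rho\ln\theta\le\ln\vartheta\le C$. So \eqref{ent} bounds $\int\rho\ln\rho$ and $\int_0^TV$ from above, and it also gives $\int\rho\ln\theta\ge-C$. It follows that $\vartheta\ge c$ and
\[
\int\rho p\ge R\exp\int\rho\ln(\rho\theta)\ge c.
\]
Finally, $\theta(\cdot,t)$ takes the value $\vartheta(t)$ somewhere, which implies \eqref{logth}.
\end{proof}

The first identity in the next lemma is the electromagnetic version of the one in \cite{KS}. The second is the basis of our argument.

\begin{lemma}\label{L2}
Let $m(t)=\int(\rho u^2+p+P)$ and $n(t)=\int(G+\nu P)$. Then $0\le m\le C$, and there are functions $\phi,\chi,r$ with $|\phi|+|\chi|\le C$ and $|r|\le C\|\bu\|_\infty$ such that
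\begin{align}
D_t(\phi+\lambda\ln\rho)&=m-p-\Pi,\label{id1}\\
D_t\chi&=G+\nu\Pi-n+r.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $\partial_x^{-1}$ denote the primitive with zero mean on $\Omega$. The Maxwell equations give
\begin{equation}\label{lor}
(\bj\times\bB)_1=\big((\curl\bB-\eps\bE_t)\times\bB\big)_1=-P_x-\eps S_t .
\end{equation}
Therefore
\[
(\rho u+\eps S)_t=(\lambda u_x-\rho u^2-p-P)_x.
\]
The function $\phi=\partial_x^{-1}(\rho u+\eps S)$ is bounded by Lemma \ref{L1}, and it satisfies $\phi_t=\lambda u_x-\rho u^2-p-P+m$. Adding $u\phi_x$ and using $D_t\ln\rho=-u_x$, we obtain \eqref{id1}.

Next, take the vector product of Ohm's law with $\bB$. By \eqref{lor},
\[
S=-\nu(P_x+\eps S_t)+u|\bb|^2-B_1\bw\cdot\bb .
\]
Let $I=\int_0^x\mathcal E\,dy$. Integrating \eqref{en}$_2$ over $(0,x)$ and inserting this expression for $S$, we find
\[
(I-\nu\eps S)_t=(G+\nu P)_x-F,\qquad F=u(\rho h+p+|\bb|^2)-B_1\bw\cdot\bb .
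\]
Lemma \ref{L1} shows that $0\le I\le C$ and $\|F\|_{L^1}\le C\|\bu\|_\infty$. So $\chi=\partial_x^{-1}(I-\nu\eps S)$ is bounded, and $\chi_t=G+\nu P-n-\partial_x^{-1}F$. Adding $u\chi_x$ gives \eqref{id2} with $r=uI-\partial_x^{-1}F$.
\end{proof}

Since $u\in L^2(0,T;C^1(\overline\Omega))$, the particle paths $\dot X=u(X,t)$ are well defined and cover $\overline Q_T$. The functions $\phi_x,\chi_x$ are continuous, and $\phi_t,\chi_t\in L^2(0,T;C(\overline\Omega))$. Hence \eqref{id1} and \eqref{id2} can be integrated along every path.

\begin{lemma}\label{L3}
For $0\le s\le t\le T$ and every particle path $X$,
\begin{gather}
\int_s^t\|\bu\|_\infty\,d\tau\le C\ell,\label{uinf}\\
\int_s^t\big[\kappa(\theta-\vartheta)+\nu(\Pi-m)\big](X(\tau),\tau)\,d\tau\le C\ell-c(t-s).\label{path}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=\int_s^t\|\bu\|_\infty d\tau$. Multiply \eqref{id1} by $\rho$ and integrate over $\Omega\times(s,t)$. By Lemma \ref{L1},
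\[
\int_s^t\!\!\int\rho\Pi\,d\tau\le\int_s^tm\,d\tau-c(t-s)+C .
\]
We treat \eqref{id2} in the same way. Since $\int\rho G\le\kappa\vartheta+C\|\bu\|_\infty$, the previous inequality yields
\begin{equation}\label{nb}
\int_s^tn\,d\tau\le\int_s^t(\kappa\vartheta+\nu m)\,d\tau-c(t-s)+C(1+U).
\end{equation}
In particular $\int_s^tn\,d\tau\le C(\ell^2+U)$. On the other hand,
\[
\|\bu\|_\infty\le\int|\bu_x|\le\Big(\int\frac{|\bu_x|^2}{\theta}\Big)^{1/2}\Big(\int\theta\Big)^{1/2}\le C(Vn)^{1/2}.
\]
Thus $U^2\le C\int_s^tn\,d\tau\le C(\ell^2+U)$, which proves \eqref{uinf}.

To obtain \eqref{path}, integrate \eqref{id2} along $X$ and use $G\ge\kappa\theta$, \eqref{nb} and \eqref{uinf}.
\end{proof}

For the rest of this subsection we assume that, for some $A\ge0$,
\begin{equation}\label{H}
\Pi\ge-A\big(1+\|\bu(t)\|_\infty\big)\quad\text{on }Q_T,
\end{equation}
and we let the constants depend on $A$. This hypothesis is verified in Subsection 2.2. The representation formula used next goes back to \cite{KS}; for its use on unbounded time intervals, cf. \cite{Jiang}.

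\begin{lemma}\label{L4}
If \eqref{H} holds, then $c\le\rho\le C$ on $\overline Q_T$.
\end{lemma}

\begin{proof}
All integrals in this proof are taken along a fixed particle path. By \eqref{logth}, $\theta-\vartheta\ge-CV^{1/2}$, so
\[
\int_s^t(\theta-\vartheta)\,d\tau\ge-C\ell.
\]
We combine this with \eqref{uinf}, \eqref{path} and \eqref{H}, and use $\ell\le\delta(t-s)+C_\delta$ for any $\delta>0$. The result is
\begin{equation}\label{two}
\begin{aligned}
-C(1+t-s)&\le\int_s^t(\Pi-m)\,d\tau\le C-c(t-s),\\
c(t-s)-C&\le\int_s^t\theta\,d\tau\le C(1+t-s).
\end{aligned}
\end{equation}
By \eqref{id1}, $v=1/\rho$ solves $\lambda D_tv=(D_t\phi+\Pi-m)v+R\theta$. Hence
\[
v(t)=\Gamma(t,0)v(0)+\frac R\lambda\int_0^t\Gamma(t,s)\theta(s)\,ds,
\]
where
\[
\lambda\ln\Gamma(t,s)=\phi(t)-\phi(s)+\int_s^t(\Pi-m)\,d\tau .
\]
From \eqref{two} we have $ce^{-C(t-s)}\le\Gamma(t,s)\le Ce^{-c(t-s)}$. Splitting the integral into unit intervals gives $v\le C$.

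For the lower bound, use \eqref{two} to fix $L$ such that $\int_{t-L}^t\theta\,d\tau\ge1$ whenever $t\ge L$. The first term of the formula bounds $v$ from below for $t\le L$, and the second does so for $t\ge L$.
\end{proof}

The truncation in the next proof is of the type used in \cite{LL}.

\begin{lemma}\label{L5}
If \eqref{H} holds, then $\int_0^T\|(\bu_x,\bj)\|^2dt\le C$.
\end{lemma}

\begin{proof}
We now know that $\int\theta\le C$. Therefore
\[
\|\theta\|_\infty\le\vartheta+\int|\theta_x|\le C+CV^{1/2}\|\theta\|_\infty^{1/2},
\]
and so $\|\theta\|_\infty\le C(1+V)$. Let $k=2\theta_\infty$. If $\|\theta\|_\infty>k$, then $V\ge\kappa(\ln2)^2$ by \eqref{logth}. Consequently, at all times,
\[
\int_{\{\theta>k\}}\theta^2\,dx\le CV .
\]
Let $\Phi(\theta)=\int_0^\theta(1-k/z)_+dz$. Then $0\le\Phi\le\theta$, $0\le\Phi'\le1$ and $0\le\Phi''\le k/\theta^2$. Multiplying \eqref{nsm}$_3$ by $\Phi'(\theta)$ gives
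\[
\int\Phi'\Psi=\frac d{dt}\int\rho\Phi+\kappa\int\Phi''\theta_x^2+\int\Phi'pu_x
\le\frac d{dt}\int\rho\Phi+CV+\frac12\int\Phi'\Psi .
\]
Thus $\iint_{Q_T}\Phi'\Psi\le C$. The lemma follows because $1\le\Phi'+k/\theta$.
\end{proof}

From now on we write $Z=\|(\bu_x,\bj,\theta_x)\|^2$. Since $\bb$ vanishes on the boundary, $\int\curl\bB\cdot\bE=\int\bB\cdot\curl\bE$. Taking difference quotients in $t$, we get
\begin{equation}\label{cross}
\frac d{dt}\int\curl\bB\cdot\bE=\int\curl\bB\cdot\bE_t-\|\curl\bE\|^2 .
\end{equation}

\begin{lemma}\label{L6}
If \eqref{H} holds, then
\[
\sup_{0\le t\le T}\|(\bb_x,\sqrt\eps\bE_x,\bE,\bj)\|^2+\int_0^T\|(\bE,\bj)\|_{H^1}^2dt\le C .
\]
Moreover, there is a functional $Y$, comparable to $\|(\bb_x,\sqrt\eps\bE_x)\|^2$, such that
\begin{equation}\label{A}
Y'+c\|(\bb_x,\bE_x)\|^2\le CZ .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\bb$ oddly, and $\bE,\bj$ evenly, to $2$-periodic functions. The Maxwell equations then hold on the circle with a source in $L^2(0,T;H^1)$. So $y=\|(\bb_x,\sqrt\eps\bE_x)\|^2$ satisfies $y'=-2\int\bj_x\cdot\bE_x$. By Ohm's law,
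\begin{equation}\label{y}
y'+\nu^{-1}\|\bE_x\|^2\le\nu^{-1}\|(\bu\times\bB)_x\|^2\le C\|\bu_x\|^2(1+y).
\end{equation}
Lemma \ref{L5} and Gronwall's inequality bound $y$ and $\int_0^T\|\bE_x\|^2dt$. In particular $\bB$ is bounded.

Next,
\begin{equation}\label{ode}
\nu\eps\bE_t+\bE=\mathbf H,\qquad \mathbf H:=\nu\curl\bB-\bu\times\bB,
\end{equation}
and $\|\mathbf H\|\le C$. Hence $\|\bE\|\le\max\{\|\bE_0\|,C\}$, and therefore $\|\bj\|\le C$. Ohm's law also gives
\begin{equation}\label{jH1}
\|(\bE,\bj)\|_{H^1}\le C\|(\bj,\bE_x,\bu_x)\| .
\end{equation}
This proves the first assertion.

By \eqref{cross} and $\eps\bE_t=\curl\bB-\bj$,
\[
\frac d{dt}\,\eps\int\curl\bB\cdot\bE\ge\frac12\|\bb_x\|^2-\frac12\|\bj\|^2-\eps\|\bE_x\|^2 .
\]
Also $\eps|\int\curl\bB\cdot\bE|\le\eps\|\bb\|\|\bE_x\|\le Cy$. In view of \eqref{y}, we can take $Y=y-\delta\eps\int\curl\bB\cdot\bE$ with a small fixed $\delta>0$.
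\end{proof}

The fields are now under control, and the next two lemmas follow the scheme of \cite{KS}.

\begin{lemma}\label{L7}
If \eqref{H} holds, then $\sup_{0\le t\le T}\|\theta\|^2+\int_0^TZ\,dt\le C$.
\end{lemma}

\begin{proof}
Write $\bu=(u_1,u_2,u_3)$ and $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. Then
\[
G_x=\kappa h_x+\sum_i(\lambda_i-\kappa)u_iu_{ix}.
\]
Test \eqref{en}$_1$ with $h$, and the $i$th momentum equation with $u_i^3$. This gives
\begin{align*}
\frac d{dt}\int\rho h^2+\kappa\|h_x\|^2&\le C\sum_i\|u_iu_{ix}\|^2+C\|\bu\|_\infty^2\|h\|^2+2\|\bj\|_\infty\|\bE\|\|h\|,\\
\frac d{dt}\int\rho u_i^4+\lambda_i\|u_iu_{ix}\|^2&\le C\|\bu\|_\infty^2\|h\|^2+C\|\bj\|\|\bu\|_\infty\|h\| .
\end{align*}
Add a large multiple of the second set of inequalities to the first. By Lemmas \ref{L5} and \ref{L6}, the coefficients $\|\bu\|^2_\infty$, $\|\bj\|_\infty\|\bE\|$ and $\|\bj\|\|\bu\|_\infty$ are bounded in $L^1(0,T)$. Gronwall's inequality then bounds $\|h\|$, and it bounds $h_x$ and $u_iu_{ix}$ in $L^2(Q_T)$. It remains to note that $\theta_x=h_x-\sum_iu_iu_{ix}$.
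\end{proof}

\begin{lemma}\label{L8}
If \eqref{H} holds, then $c\le\theta\le C$ on $\overline Q_T$ and
\[
\sup_{0\le t\le T}\|(\rho_x,\bu_x,\theta_x)\|^2+\int_0^T\|(\rho_x,\bu_t,\bu_{xx},\theta_t,\theta_{xx})\|^2dt\le C.
\]
Moreover, with $\omega=u+\lambda\rho_x/\rho^2$,
\begin{align}
\frac d{dt}\int\rho\omega^2+c\|\rho_x\|^2&\le CZ,\label{B}\\
\frac d{dt}\int\Lambda\bu_x\cdot\bu_x+c\|(\bu_t,\bu_{xx})\|^2&\le C(Z+\|\rho_x\|^2),\label{Cc}\\
\frac d{dt}\|\theta_x\|^2+c\|(\theta_t,\theta_{xx})\|^2&\le C\big(Z+\|(\bu_{xx},\bE_x)\|^2\big).\label{D}
\end{align}
\end{lemma}

\begin{proof}
The effective velocity $\omega$, which goes back to Kanel' \cite{Kanel}, satisfies
\[
\rho D_t\omega=(\bj\times\bB)_1-R\rho\theta_x-\frac R\lambda\rho^2\theta(\omega-u).
\]
In mass coordinates this is an ordinary differential equation in $L^2$, so it may be tested with $\omega$. Using $|\theta-\vartheta|\le\|\theta_x\|$, $\vartheta\ge c$ and $\|u\|\le C$, we obtain
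\[
\frac d{dt}\int\rho\omega^2+c\|\omega\|^2\le C\|\theta_x\|^2\|\omega\|^2+CZ .
\]
By Lemma \ref{L7}, $\|\omega\|\le C$. Then \eqref{B} follows, and $\|\rho_x\|^2+\int_0^T\|\rho_x\|^2dt\le C$. In particular $\|p_x\|^2\le C\|(\rho_x,\theta_x)\|^2$.

Next, square the momentum equation in the form
\[
\rho\bu_t-\Lambda\bu_{xx}=\bj\times\bB-p_x\mathbf e_1-\rho u\bu_x,
\]
divide by $\rho$ and integrate. This yields \eqref{Cc} with the additional term $C\|\bu_x\|^4$ on the right. Gronwall's inequality gives $\|\bu_x\|\le C$, and hence \eqref{Cc} itself.

We treat $\rho\theta_t-\kappa\theta_{xx}=\Psi-pu_x-\rho u\theta_x$ in the same way. Since $\|(\bu_x,\bj,\theta)\|\le C$, the $L^2$ norm of the right-hand side is at most $C(\|(\bu_x,\bj)\|_{H^1}+\|\theta_x\|)$. Together with \eqref{jH1}, this gives \eqref{D}. Integrating \eqref{Cc} and \eqref{D} gives the stated norm bounds, and then $\theta\le C$.

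It remains to bound $\theta$ from below. We have $\rho D_t\theta-\kappa\theta_{xx}\ge-R\|u_x\|_\infty\rho\theta$. So the maximum principle gives
\[
\min\theta(\cdot,t)\ge e^{-R\int_s^t\|u_x\|_\infty d\tau}\min\theta(\cdot,s)\ge e^{-C\sqrt{t-s}}\min\theta(\cdot,s).
\]
By Lemma \ref{L7} there is $L>0$, independent of $\eps$ and $T$, such that every interval $[t-L,t]\subset[0,T]$ contains a time $s$ with $\|\theta_x(s)\|\le\vartheta(s)/2$. At such a time $\theta(\cdot,s)\ge\vartheta(s)/2\ge c$. We apply the last display with this $s$ if $t\ge L$, and with $s=0$ otherwise.
\end{proof}

\subsection{Proof of Theorem 1.1(i)}

We have to verify \eqref{H}. When $\eps$ is bounded away from zero, this follows from the next lemma.

\begin{lemma}\label{L9}
Let $0<\eps_0\le\eps\le\bar\eps$. Then $P\le C(\eps_0)$ on $\overline Q_T$. Consequently \eqref{H} holds with $A$ independent of $T$ and of $\eps\in[\eps_0,\bar\eps]$.
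\end{lemma}

\begin{proof}
We use only Lemmas \ref{L1} and \ref{L3}, and we let the constants depend on $\eps_0$. Put
\[
\alpha=\eps^{-1/2},\qquad \beta=\frac1{2\nu\eps},\qquad
\bR_\pm=\sqrt\eps\,\bE_\perp\pm\mathbf e_1\times\bb,\qquad
\mathbf f=-\frac\alpha\nu(\bu\times\bB)_\perp .
\]
Extend $\bb$ oddly, and $\bE_\perp,\mathbf f$ evenly, to $2$-periodic functions. The Maxwell equations become
\[
(\partial_t\mp\alpha\partial_x+\beta)\bR_\pm=\mathbf f-\beta\bR_\mp .
\]
Integrating along characteristics gives
\[
\bR_\pm(x,t)=e^{-\beta t}\bR_\pm(x\pm\alpha t,0)+\int_0^te^{-\beta(t-s)}(\mathbf f-\beta\bR_\mp)(x\pm\alpha(t-s),s)\,ds .
\]
Insert the formula for $\bR_\mp$ into the one for $\bR_\pm$. The only resulting term that contains neither $\mathbf f$ nor the initial data is
\[
\frac{\beta^2}{2\alpha}\int_0^te^{-\beta(t-\tau)}\int_{x-\alpha(t-\tau)}^{x+\alpha(t-\tau)}\bR_\pm(z,\tau)\,dz\,d\tau .
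\]
It is bounded, because $\|\bR_\pm\|\le C$ by Lemma \ref{L1}. Hence $N(t)=\max_\pm\|\bR_\pm(t)\|_\infty$ satisfies
\[
N(t)\le C+C\int_0^t(1+t-s)e^{-\beta(t-s)}\|\mathbf f(s)\|_\infty ds\le C+Cq(t),
\]
where
\[
q(t)=\int_0^te^{-\beta(t-s)/2}\|\bu\|_\infty(1+N)\,ds .
\]
It follows that $q'+\beta q/2\le C\|\bu\|_\infty(1+q)$. By \eqref{uinf},
\[
q(t)\le C\int_0^t\exp\Big(-\frac\beta2(t-s)+C\sqrt{1+t-s}\Big)\|\bu(s)\|_\infty ds\le C .
\]
So $P\le C$, and $|\Pi|\le(1+\sqrt\eps|u|)P\le C(1+\|\bu\|_\infty)$.
\end{proof}

We turn to small $\eps$. If $\sqrt\eps|u|\le1$ on $Q_T$, then $\Pi\ge0$, so \eqref{H} holds with $A=0$. Lemma \ref{L8} then gives $|u|\le C_*$ on $\overline Q_T$, where $C_*\ge1+\|u_0\|_\infty$ is independent of $T$ and $\eps$.

Let $\eps_0=\min\{\bar\eps,(2C_*)^{-2}\}$. For $\eps\le\eps_0$, the bound $\sqrt\eps|u|\le1$ holds initially and improves itself to $\sqrt\eps|u|\le1/2$. Since $u$ is continuous, it persists throughout the lifespan.

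For $\eps\in[\eps_0,\bar\eps]$ we use Lemma \ref{L9}. Thus \eqref{H} holds with a single constant $A$ for all $\eps\in(0,\bar\eps]$ and all $T$. Lemmas \ref{L4}, \ref{L6} and \ref{L8} now control every quantity that determines the local existence time. The solution is therefore global, and Theorem \ref{thm1}(i) is proved.

\subsection{Proof of Theorem 1.1(ii)}

Consider the relative entropy
\[
\mathcal H=\int\Big[\frac{\rho|\bu|^2+|\bb|^2+\eps|\bE|^2}{2}+\rho\Big(\theta-\theta_\infty-\theta_\infty\ln\frac\theta{\theta_\infty}\Big)+R\theta_\infty(\rho\ln\rho-\rho+1)\Big].
\]
By part (i), $\mathcal H$ is comparable to $\|(\rho-1,\bu,\theta-\theta_\infty,\bb,\sqrt\eps\bE)\|^2$. By \eqref{ent} and the conservation laws,
\[
\mathcal H'=-\theta_\infty V\le-cZ.
\]
Define
\begin{align*}
\mathcal L&=\mathcal H+\delta\Big(Y+\int\rho\omega^2\Big)+\delta^2\int\Lambda\bu_x\cdot\bu_x+\delta^3\|\theta_x\|^2,\\
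\mathcal M&=Z+\|(\rho_x,\bb_x,\bE_x,\bu_t,\bu_{xx},\theta_t,\theta_{xx})\|^2 .
\end{align*}
For a small fixed $\delta>0$, inequalities \eqref{A} and \eqref{B}--\eqref{D} give
\[
\mathcal L'+c\mathcal M\le0.
\]
The functional $\mathcal L$ is comparable to $\|(\rho-1,\bu,\theta-\theta_\infty,\bb,\sqrt\eps\bE)\|_{H^1}^2$.

We claim that $\mathcal L\le C\mathcal M$. For $\rho-1$, $\bu$, $\bb$ and $\bE$, this follows from Poincar\'e's inequality and \eqref{jH1}. For the temperature, conservation of energy gives
\[
|\theta-\theta_\infty|\le\|\theta_x\|+\frac12\int\big(\rho|\bu|^2+|\bb|^2+\eps|\bE|^2\big)\le C\mathcal M^{1/2}.
\]
Hence, for a small $\gamma>0$,
\[
e^{\gamma t}\mathcal L(t)+\int_0^te^{\gamma s}\mathcal M\,ds\le C .
\]
We also have $\|(\rho_t,\bb_t)\|\le C\|(\bu_x,\bE_x)\|$, and $\bE,\bj$ are controlled by \eqref{jH1}. Finally, take $\gamma\le1/(\nu\bar\eps)$. Then \eqref{ode} and $\|\mathbf H(t)\|\le Ce^{-\gamma t/2}$ give $\|\bE(t)\|\le Ce^{-\gamma t/2}$. This proves \eqref{decay}.

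\section{Proof of Theorem 1.2}

Let $\bg=\bj-\curl\bB=-\eps\bE_t$. This is the error with which a solution of \eqref{nsm} satisfies Amp\`ere's law of MHD. We proceed in four steps.

\medskip
{\bf Step 1.} We claim that
\begin{equation}\label{g}
\int_0^\infty\|\bg\|^2dt=\eps^2\int_0^\infty\|\bE_t\|^2dt\le C\eps .
\end{equation}
Test \eqref{ode} with $\bE_t$ and use \eqref{cross}. We obtain
\[
\nu\eps\|\bE_t\|^2=\frac d{dt}\int\Big(\mathbf H\cdot\bE-\frac{|\bE|^2}2\Big)+\nu\|\curl\bE\|^2+\int(\bu\times\bB)_t\cdot\bE .
\]
By \eqref{decay}, the time integral of the right-hand side is bounded. This proves \eqref{g}.

\medskip
{\bf Step 2.} Take two solutions with parameters $\eps$ and $\hat\eps$. We mark the second with a hat and write $\tilde f=f-\hat f$. Let $\hat D_t=\partial_t+\hat u\partial_x$, while $D_t$ and $\theta_\infty$ refer to the first solution. We claim that
\begin{equation}\label{cauchy}
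\sup_{t\ge0}\mathcal N+\int_0^\infty\mathcal K\,dt\le C\int_0^\infty\|\tilde\bg\|^2dt\le C(\eps+\hat\eps),
\end{equation}
where
\[
\mathcal N=\int\Big(R\theta_\infty\tilde\rho^2+\rho|\tilde\bu|^2+\frac{\rho\tilde\theta^2}{\theta_\infty}+|\tilde\bb|^2\Big),\qquad
\mathcal K=\|(\tilde\bu_x,\tilde\theta_x,\tilde\bb_x)\|^2 .
\]
We have $\tilde p=R(\hat\rho\tilde\theta+\theta\tilde\rho)$ and $\tilde\bj=\curl\tilde\bB+\tilde\bg$. The differences satisfy
\begin{align*}
\tilde\rho_t+(\hat u\tilde\rho)_x&=-(\rho\tilde u)_x,\\
\rho D_t\tilde\bu-\Lambda\tilde\bu_{xx}&=-\tilde p_x\mathbf e_1-\tilde\rho\hat D_t\hat\bu-\rho\tilde u\hat\bu_x+\tilde\bj\times\bB+\hat\bj\times\tilde\bB,\\
\rho D_t\tilde\theta-\kappa\tilde\theta_{xx}&=-p\tilde u_x-\tilde p\hat u_x-\tilde\rho\hat D_t\hat\theta-\rho\tilde u\hat\theta_x\\
&\qquad+\Lambda(\bu+\hat\bu)_x\cdot\tilde\bu_x+\nu(\bj+\hat\bj)\cdot\tilde\bj,\\
\tilde\bB_t&=-\curl\big(\nu\tilde\bj-\tilde\bu\times\bB-\hat\bu\times\tilde\bB\big).
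\end{align*}
Test these equations with $R\theta_\infty\tilde\rho$, $\tilde\bu$, $\tilde\theta/\theta_\infty$ and $\tilde\bB$, respectively, and add the results. Put
\[
\eta=\|(\rho-1,\hat\rho-1,\theta-\theta_\infty)\|_{H^1}+\|(\bu_x,\hat\bu_x,\hat\theta_x,\bj,\hat\bj)\|_\infty+\|(\hat D_t\hat\bu,\hat D_t\hat\theta)\| .
\]
By \eqref{decay}, $\eta$ is bounded in $L^1(0,\infty)\cap L^2(0,\infty)$.

Two groups of terms have coefficients that do not decay in time. The first group consists of
\[
\int(\curl\tilde\bB\times\bB)\cdot\tilde\bu\qquad\text{and}\qquad\int(\tilde\bu\times\bB)\cdot\curl\tilde\bB,
\]
which cancel exactly. The second group is
\begin{align*}
&-R\theta_\infty\int\tilde\rho(\rho\tilde u)_x+\int\tilde p\tilde u_x-\frac1{\theta_\infty}\int p\tilde u_x\tilde\theta\\
&\quad=-R\theta_\infty\int\tilde\rho\big((\rho-1)\tilde u\big)_x+R\int\Big[(\theta-\theta_\infty)\tilde\rho+\Big(\hat\rho-\frac{\rho\theta}{\theta_\infty}\Big)\tilde\theta\Big]\tilde u_x ,
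\end{align*}
and this is at most $C\eta(\mathcal N\mathcal K)^{1/2}$.

For the other terms we use
\[
\|\tilde\bu\|_\infty\le\mathcal K^{1/2},\qquad
\|\tilde\theta\|_\infty\le C(\mathcal N^{1/2}+\mathcal K^{1/2}),\qquad
\|\tilde\bj\|\le\mathcal K^{1/2}+\|\tilde\bg\|.
\]
Each of them is then bounded by
\[
C\eta\,\mathcal N^{1/2}\big(\mathcal N^{1/2}+\mathcal K^{1/2}+\|\tilde\bg\|\big)+C\|\tilde\bg\|\mathcal K^{1/2}.
\]
By Young's inequality,
\[
\mathcal N'+c\mathcal K\le C(\eta+\eta^2)\mathcal N+C\|\tilde\bg\|^2 .
\]
Since $\mathcal N(0)=0$, Gronwall's inequality and \eqref{g} give \eqref{cauchy}.

\medskip
{\bf Step 3.} By \eqref{cauchy} and the uniform $H^1$ bounds, $(\rho,\bu,\theta,\bb)$ converges uniformly on $\overline\Omega\times[0,\infty)$ as $\eps\to0$. Call the limit $(\rho^0,\bu^0,\theta^0,\bb^0)$. Moreover, $(\bu_x,\theta_x,\bb_x,\bj)$ converges in $L^2(Q_\infty)$, and by \eqref{g} the limit of $\bj$ is $\curl\bB^0$.

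We can therefore pass to the limit in every term of \eqref{nsm}, and we obtain \eqref{mhd}. The limit inherits the bounds of Theorem \ref{thm1}. In particular $\curl\bB^0\in L^2(0,\infty;H^1)$, so the limit is a strong solution. It is unique, since the computation of Step 2 applies on any finite interval with $\tilde\bg=0$.

Ohm's law gives $\|\tilde\bE\|\le C(\mathcal K^{1/2}+\|\tilde\bg\|)$. Letting $\hat\eps\to0$ in \eqref{cauchy} thus proves \eqref{rate}.

\medskip
{\bf Step 4.} Since $\bu^0,\bb^0\in C([0,\infty);H^1)$, we have $\bE^0\in C([0,\infty);L^2)$. Suppose that
\[
d=\|\bE_0-\bE^0(0)\|>0.
\]
By \eqref{g}, $\|\bE(t)-\bE_0\|\le C\sqrt{t/\eps}$. So there is $a>0$ such that, for all small $\eps$,
\[
\|\bE(t)-\bE^0(t)\|\ge d/2\qquad\text{for }0\le t\le a\eps.
\]
It follows that $\|\bE-\bE^0\|_{L^2(Q_\infty)}\ge\frac d2\sqrt{a\eps}$. Theorem \ref{thm2} is proved.

\end{document}
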